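\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[authoryear]{natbib}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\,\mathrm{d}}

\title{The Secretary Problem with Predictions:\\ Better Error Dependence at Optimal Robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the secretary problem with predictions, a predicted value of every candidate is available before the interviews begin. Fujii and Yoshida obtained the competitive ratio $\max\{0.215,\frac{1-\epsilon}{1+\epsilon}\}$, where $\epsilon$ is the largest multiplicative prediction error. Chen and Tang recently replaced $0.215$ by the optimal constant $S^*\approx0.306$. In this work, we improve the other term, which is $1-2\epsilon+\mathrm{O}(\epsilon^2)$. Our algorithm is $S^*$-competitive on every instance, and it is $(1-\frac65\epsilon)$-competitive throughout the range where $\frac{1-\epsilon}{1+\epsilon}\ge S^*$. We also show that no $S^*$-competitive algorithm can replace $\frac65$ by a constant below $1$. Finally, although two predictions suffice for the constant $S^*$, we show that they do not suffice for our guarantee.
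\end{abstract}

\section{Introduction}\label{sec:intro}

An online algorithm that receives predictions should exploit them when they are right and survive them when they are wrong. Since predictions are seldom exactly right, it also matters how fast the performance deteriorates as the error grows. We study this question for the secretary problem.

In the value maximization version of the \emph{classical secretary problem}, $n$ candidates are interviewed in a uniformly random order. Each of them is hired or rejected on the spot, and the aim is to hire one candidate of large value. Without further information, the optimal competitive ratio is $1/\rme$. \citet{FY24} introduced the model in which a prediction of each value is given in advance. Their main theorem gives the ratio $\max\{0.215,\frac{1-\epsilon}{1+\epsilon}\}$, where $\epsilon$ is the unknown largest multiplicative error. The best known ratio, due to \citet{CT26}, is
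\begin{equation}\label{eq:known}
\max\left\{S^*,\frac{1-\epsilon}{1+\epsilon}\right\},\qquad S^*\approx0.306.
\end{equation}
The constant $S^*$ is optimal among algorithms that hire the best candidate when $\epsilon=0$.

The second term of \eqref{eq:known} has not changed since the model was introduced. The algorithms behind these bounds hire the top-predicted candidate whenever the errors are small, and so they pay for the error twice: that candidate may be overestimated while the best one is underestimated. A natural remedy is to hire a candidate who turns out to beat the top prediction. However, a much better candidate may still come, and the optimal constant $S^*$ leaves no room for stopping earlier. We show that early hiring is nevertheless possible if it is offset by later hiring on other arrival orders.

\subsection{Our contributions}

Let $\theta=\frac{1-S^*}{1+S^*}\approx0.531$ be the error at which the two terms of \eqref{eq:known} meet. We give a randomized algorithm that is $S^*$-competitive on every instance and $(1-\frac65\epsilon)$-competitive whenever $\epsilon\le\theta$. It does not need to know $\epsilon$. This guarantee is strictly better than \eqref{eq:known} for every $\epsilon\in(0,\theta]$, and equal to it otherwise.

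On the hardness side, we show that an algorithm that is always $S^*$-competitive cannot be $(1-C\epsilon)$-competitive with $C<1$, even if this is required only for small $\epsilon$. Hence the best coefficient of $\epsilon$ lies in $[1,\frac65]$, whereas \eqref{eq:known} gives $2$. We do not determine its exact value.

We also show that the coefficient exceeds $1.21$ if the algorithm reads only the two largest predictions. Thus further predictions improve the error dependence, although \citet{CT26} showed that they do not improve the worst-case constant.

\subsection{Outline of this paper}

\begin{itemize}
\item Section~\ref{sec:prelim} defines the model and states the known results that we use.
\item Section~\ref{sec:classical} presents the algorithm and proves its competitive ratio.
\item Section~\ref{sec:hardness} proves the two hardness results.
\end{itemize}

\subsection{Related work}

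The $(1/\rme)$-competitive rule goes back to \citet{Dyn63}. For algorithms that are optimal under exact predictions, \citet{FY24} placed the best worst-case ratio between $0.215$ and $0.348$. \citet{CL24} lowered the upper bound to $1/3$, and \citet{KDBHM26} raised the lower bound to $0.221$. \citet{BCGY26} proved the bounds $0.306$ and $0.307$, and \citet{CT26} identified the exact value $S^*$.

Other work varies the constraint or the objective. \citet{YCGT26} removed the logarithmic factor from the multiple-choice bound of Fujii and Yoshida, and \citet{BHM26} considered matroids, knapsacks, and matchings. \citet{BMM24} combined an error-dependent guarantee with a constant probability of hiring the best candidate. Their \emph{pegging} algorithm keeps promising future candidates as a fallback, and our reserve sets are a variant of that idea.

The closest work is that of \citet{CT26}. We use their algorithm when the two largest predictions are far apart. We also use their method for very large values, which is to switch to an optimal rule for their sentinel problem and to show that the algorithm stops by time $t$ with probability at most $t$. Switching to a cutoff rule after a large error is due to \citet{FY24}. What is new in our algorithm is its behavior under small errors.

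\section{Preliminaries}\label{sec:prelim}

Let $N=\{1,\dots,n\}$ be the set of candidates, where $n\ge2$. Candidate $i$ has a value $v(i)>0$ and a prediction $\hat v(i)>0$, and the indices are chosen so that $\hat v(1)\ge\dots\ge\hat v(n)$. The predictions are known in advance, and the pair $(i,v(i))$ is revealed when $i$ arrives. The error is $\epsilon=\max_{i\in N}|1-\hat v(i)/v(i)|$.

Ties between values are broken by index. Let $i^*$ be the best candidate and $v^*=v(i^*)$. A candidate is a \emph{record} if it is better than all earlier ones. An algorithm is \emph{$\alpha$-competitive} on an instance if the expected value it hires is at least $\alpha v^*$, and it is \emph{$\alpha$-robust} if this holds on all instances of all sizes. It has \emph{slope $C$} if, for some $\epsilon_0>0$, it is $(1-C\epsilon)$-competitive on all instances with $\epsilon\le\epsilon_0$. We write $y_+=\max\{y,0\}$.

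\subsection{Continuous-time model}

We give each candidate $i$ an independent uniform arrival time $t_i\in[0,1]$, as in \citet{Bru84}. An algorithm in the random order model can generate these times by sorting $n$ uniform samples, so the two models are equivalent. We repeatedly use the following observation. Given the set of candidates that arrive before time $t$, their arrival times are independent and uniform on $[0,t]$. In particular, hiring the first record after time $s$ yields the best candidate with probability at least $\int_s^1\frac st\rmd t=s\ln\frac1s$.

\subsection{The sentinel problem}

In the \emph{rank problem}, an unknown number $m\ge1$ of candidates arrive at independent uniform times. Only these times and the relative ranks are observed, and the goal is to select the best candidate. The \emph{sentinel problem} adds a sentinel with an independent uniform arrival time, and the player fails if the sentinel precedes all candidates. The constant $S^*$ is the largest success probability that can be guaranteed for all $m$ in the sentinel problem. For a distribution $\pi$ of $m$, let $B(\pi)$ be the optimal success probability in the sentinel problem with $m\sim\pi$.

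\begin{fact}[\citealp{CT26}]\label{fact:ct}
The following statements hold.
\begin{enumerate}
\item[(a)] There is a rule for the rank problem that succeeds in the sentinel problem with probability at least $S^*$ for every $m$. Moreover, $S^*=\inf_\pi B(\pi)$ (Theorem~3.1 and Section~3.2 there).
\item[(b)] There is an $S^*$-robust algorithm that hires candidate $1$ whenever $\epsilon\le\theta=\frac{1-S^*}{1+S^*}$ (the algorithm of Theorem~2.5 there; see also Section~1.2).
\item[(c)] No algorithm that is $1$-competitive for $\epsilon=0$ is $\alpha$-robust with $\alpha>S^*$ (Theorem~2.3 there).
\end{enumerate}
\end{fact}

Together with Theorem~1 of \citet{BCGY26}, this gives $0.306\le S^*\le0.307$, and hence $\theta<0.5314$.

\section{Classical secretary problem}\label{sec:classical}

In this section, we describe and analyze our algorithm. If $\hat v(2)\le\frac45\hat v(1)$, the algorithm of Fact~\ref{fact:ct}(b) turns out to be sufficient. Until Section~\ref{sec:final}, we therefore assume $\hat v(2)>\frac45\hat v(1)$.

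We scale all values and predictions so that $\hat v(1)^3\hat v(2)=1$, and we put
\[
x_i=\ln v(i),\qquad p_i=\ln\hat v(i),\qquad d_i=p_i-x_i,\qquad g=p_1-p_2.
\]
Then $p_1=g/4$, $p_2=-3g/4$, and $0\le g<\ln\frac54$. We use the following terms.
\begin{itemize}
\item Candidates $1$ and $2$ are the \emph{pivots}. The first pivot $f$ arrives at time $\sigma$, and the last pivot $\ell$ arrives at time $\tau$. Candidate $1$ is \emph{trusted} if $d_1\le\frac54g$.
\item A \emph{challenger} is a candidate $j\ge3$ with $v(j)\ge1$. It is \emph{leading} if it is better than all earlier challengers.
\item The \emph{reserve} of a pivot $i$ is $R_i=\{j\ge3\mid p_j>c_i\}$, where
\[
c_1=\frac g4-\frac{d_1}5,\qquad c_2=-\frac g4-\frac{d_2}5.
\]
\item A candidate $i$ is \emph{bad} if $v(i)<0.65\,\hat v(i)$, and it is \emph{large} if $v(i)>2.26$.
\end{itemize}

The main routine is Algorithm~\ref{alg:pivots}. It hires a leading challenger that arrives between the pivots, even if candidate $1$ is still to come. To make up for these early hires, it sometimes rejects a satisfactory candidate $1$ after a challenger has been seen. If the last pivot is disappointing, it continues through that pivot's reserve. The rules for bad and large candidates matter only when $\epsilon>\theta$. Algorithm~\ref{alg:main} is the complete algorithm.

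\begin{algorithm}[ht]
\caption{Two pivots (terminates as soon as it hires)}\label{alg:pivots}
\begin{algorithmic}[1]
\State Reject all candidates before time $\sigma$.
\If{$f$ is not bad}
  \If{$f=1$ and candidate $1$ is trusted}
    \State\label{ln:coin} Hire $1$ with probability $1$, $0$, or $\frac12$ if the number of challengers so far is $0$, $1$, or at least $2$, respectively.
  \Else
    \State\label{ln:between} Hire the first leading challenger in $(\sigma,\tau)$, if there is one.
  \EndIf
  \State Wait until time $\tau$.
  \If{$\ell$ is bad}
    \State Hire the first record strictly after time $\max\{\tau,\frac12\}$.
  \ElsIf{$1$ is trusted, or a bad candidate has arrived, or all of $R_\ell$ has arrived}
    \State Hire $\ell$.
  \Else
    \State\label{ln:reserve} Hire the next candidate that is a leading challenger or the last member of $R_\ell$ to arrive.
  \EndIf
\Else
  \State\label{ln:bad} Starting with $f$ itself, hire the first candidate that is a leading challenger, a record arriving after time $\frac12$, or a pivot that is not bad. Exception: if such a pivot arrives before time $8^{-1/2}$ and before every challenger, \emph{quit} without hiring.
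\EndIf
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{The complete algorithm}\label{alg:main}
\begin{algorithmic}[1]
\If{$\hat v(2)\le\frac45\hat v(1)$}
  \State Run the algorithm of Fact~\ref{fact:ct}(b).
\Else
  \State Run Algorithm~\ref{alg:pivots} on the candidates that precede the first large candidate.
  \State If nobody has been hired (in particular, after quitting), apply the rule of Fact~\ref{fact:ct}(a) to the large candidates, with their original arrival times.
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is $S^*$-competitive on every instance, and it is $(1-\frac65\epsilon)$-competitive on every instance with $\epsilon\le\theta$.
\end{theorem}

The proof has three parts. Section~\ref{sec:small} gives the error-dependent bound. Sections~\ref{sec:nolarge} and~\ref{sec:large} give the worst-case bound without and with large candidates, respectively. All three parts use the next lemma. Let $h$ be the number of challengers, and for $h\ge1$ define
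\[
q=\frac16+\frac1{(h+1)(h+2)}\in\left[\frac16,\frac13\right].
\]

\begin{lemma}\label{lem:prob}
\begin{enumerate}
\item[(a)] Suppose that one pivot and $k\ge1$ challengers arrive in random order. Then the rule in line~\ref{ln:coin} hires the pivot with probability $\frac12$. Also, with probability $\frac12$ no leading challenger follows the pivot.
\item[(b)] Suppose that $h\ge1$, and fix the order of the pivots. If line~\ref{ln:coin} is used, it hires with probability $q+\frac13$. If line~\ref{ln:between} is used, it hires nobody with probability $q+\frac13$ and the best challenger with probability $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number of challengers before the pivot is uniform on $\{0,\dots,k\}$, so the first probability is $(1+\frac{k-1}2)/(k+1)=\frac12$. The second event says that the best challenger precedes the pivot.

(b) With probability $\frac2{(h+1)(h+2)}$, no challenger precedes $\tau$, and then the first two events are certain. Otherwise, each has conditional probability $\frac12$ by (a). This gives $q+\frac13$.

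If line~\ref{ln:between} hires nobody, the best challenger arrives before $\sigma$ or after $\tau$. It arrives before $\sigma$ with probability $\frac13$, and then nobody is hired. Hence, with probability $q$, nobody is hired and it arrives after $\tau$. Exchanging its arrival time with that of $\ell$ maps this event bijectively onto the event that line~\ref{ln:between} hires it.
\end{proof}

\subsection{The case where $\epsilon\le\theta$}\label{sec:small}

In this case no candidate is bad or large, because $\frac1{1+\theta}>0.65$ and $(\frac54)^{1/4}/(1-\theta)<2.26$. In particular, Algorithm~\ref{alg:pivots} always hires someone.

\begin{lemma}\label{lem:small}
If $\epsilon\le\theta$, then Algorithm~\ref{alg:pivots} is $(1-\epsilon)^{6/5}$-competitive.
\end{lemma}

\begin{proof}
Let $X$ be the logarithm of the hired value and $x^*=\ln v^*$. We call $x^*-\E[X]$ the \emph{regret}. We show that the regret is at most $\frac65\eta$ for every $\eta>0$ with $\max_i|d_i|\le\eta$. Since $\max_i|d_i|\le-\ln(1-\epsilon)$, the lemma then follows from Jensen's inequality.

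The decisions of the algorithm that remain are invariant under scaling all logarithms, so we assume $\eta=1$. All bounds below are affine in $q$, so it suffices to check them at $q=\frac16$ and $q=\frac13$.

\medskip\noindent
(i) \emph{Candidate $1$ is trusted.}

Here $d_1-g\le d_1/5\le\frac15$. Hence, if $i^*\ne1$,
\begin{equation}\label{eq:trusted}
x^*-x_1\le(p_2+1)-(p_1-d_1)=1+d_1-g\le\tfrac65.
\end{equation}
If $h=0$, the algorithm hires $1$ and we are done.

Suppose that $h\ge1$. A challenger $j$ satisfies $0\le x_j\le p_2+1$, so $g\le\frac43$. By Lemma~\ref{lem:prob}, the algorithm hires $1$ with probability $q+\frac13$. It hires $2$ with probability $\frac13-\frac q2\le\frac14$, and a challenger with the same probability.

If $i^*=1$, the regret is at most $\frac14(g+2)+\frac14(\frac g4+1)\le\frac76$. If $i^*=2$, every outcome has regret at most $\frac65$, by \eqref{eq:trusted} and $x_2\le1$. Otherwise $i^*$ is a challenger, and it is hired with probability $q/2$. The regret is then at most
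\[
\Bigl(1-\frac q2\Bigr)\Bigl(1-\frac{3g}4\Bigr)+\Bigl(q+\frac13\Bigr)\Bigl(d_1-\frac g4\Bigr)+\Bigl(\frac13-\frac q2\Bigr)\Bigl(1+\frac{3g}4\Bigr).
\]
This equals $\frac76+\frac12(d_1-\frac54g)\le\frac76$ at $q=\frac16$, and $1+\frac23(d_1-g)\le\frac{17}{15}$ at $q=\frac13$.

\medskip
In the remaining cases, candidate $1$ is not trusted. Then $g<\frac45$ and $x_1<0$, and line~\ref{ln:between} is used for both orders of the pivots. Note that every $j\in R_\ell$ satisfies $x_j\ge c_\ell-1$.

\medskip\noindent
(ii) \emph{$x^*<0$.}

There are no challengers, so the algorithm hires $\ell$ or a member of $R_\ell$. If $g\le\frac25$, then $X\ge\frac g4-\frac65$ when $\ell=1$, and $X\ge-\frac g4-\frac65$ when $\ell=2$. If $g>\frac25$, both reserves are empty, and $\E[X]=\frac12(x_1+x_2)\ge-1-\frac g4$. In either case $\E[X]\ge-\frac65$.

\medskip\noindent
(iii) \emph{$x^*\ge0$ and $i^*=2$.}

Here $x^*\le1$ and $d_2\le0$, so $R_2=\emptyset$. A hire before $\tau$ has regret at most $1$. Time $\tau$ is reached with the same probability for both orders of the pivots. The regret is then $0$ if $\ell=2$, and at most $1+\frac65$ if $\ell=1$. Hence the regret is at most $\frac{11}{10}$.

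\medskip\noindent
(iv) \emph{$i^*$ is a challenger.}

Put $b=-p_{i^*}$. Then $b\ge\frac34g$ and $0\le x^*\le1-b$. Let $\rho_\ell$ be the regret conditioned on the identity of the last pivot $\ell$.

First, suppose that $i^*\in R_\ell$. If $i^*$ arrives after $\sigma$, which has probability $\frac23$, the algorithm hires the first leading challenger after $\sigma$. Hence it hires $i^*$ with probability at least $\int_0^12(1-s)s\ln\frac1s\rmd s=\frac5{18}$. Moreover $X\ge c_\ell-1$ always holds, because $p_\ell\ge p_{i^*}>c_\ell$. Therefore
\begin{equation}\label{eq:inside}
\rho_\ell\le\frac{13}{18}\Bigl(1-\frac{3g}4\Bigr)+\frac13\Bigl(\frac65+\frac g4\Bigr)\le\frac{101}{90}<\frac65.
\end{equation}

Next, suppose that $i^*\notin R_\ell$, that is, $-c_\ell\le b$. Put $u_\ell=-x_\ell$. We claim that
\begin{equation}\label{eq:outside}
\rho_\ell\le(1-q)(1-b)+\Bigl(q+\frac13\Bigr)u_\ell+\frac13\Bigl(1-c_\ell-\frac54u_\ell\Bigr)_+.
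\end{equation}
If $R_\ell=\emptyset$, this follows from Lemma~\ref{lem:prob}(b). Otherwise $u_\ell\ge0$. Let $A$ be the probability that line~\ref{ln:reserve} hires strictly before the last member of $R_\ell$ arrives, and let $J$ be the probability that it hires that member. Then
\[
\rho_\ell\le(1-q)(1-b)+\bigl(q+\tfrac13-A-J\bigr)u_\ell+J(1-c_\ell).
\]
So it suffices to show $J\le\frac13$ and $A\ge J/4$.

Let $k=|R_\ell|+2\ge3$. Condition on the event that the last member of $R_\ell$ follows both pivots, which has probability $\frac{k-2}k$. Let $Y$ be the set of candidates that precede this member. Then $i^*\in Y$ with probability $\frac k{k+1}$. Given any $Y$ that contains a challenger, nobody in $Y$ is hired exactly when its best challenger precedes $\sigma$, which has probability $\frac13$. On the other hand, time $\tau$ is reached with probability at least $\frac12$, by Lemma~\ref{lem:prob}(b) applied to $Y$. Consequently,
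\[
J\le\frac{k-2}k\cdot\frac{k+3}{3(k+1)}\le\frac13,\qquad A\ge\frac{k-2}k\cdot\frac k{6(k+1)}\ge\frac J4.
\]
This proves \eqref{eq:outside}.

It remains to evaluate \eqref{eq:outside}. Its right-hand side is non-decreasing in $u_\ell$ and in $-c_\ell$. In particular, $\rho_\ell\le\Phi(u_\ell)$ for the increasing function
\[
\Phi(u)=(1-q)(1-b)+\bigl(q+\tfrac13\bigr)u+\tfrac13\bigl(1+b-\tfrac54u\bigr)_+.
\]
The conditions $d_\ell\le1$ and $-c_\ell\le b$ give, for $\ell=1$ and $\ell=2$ respectively,
\begin{equation}\label{eq:u}
u_1\le\min\bigl\{1-\tfrac g4,\ 5b+g\bigr\},\qquad u_2\le\min\bigl\{1+\tfrac{3g}4,\ 5b-\tfrac g2\bigr\}.
\end{equation}
\begin{itemize}
\item If $b\le\frac1{10}$, then $u_\ell\le7b$. At $q=\frac16$ and $q=\frac13$, the value $\Phi(7b)$ equals $\frac76+\frac b{12}$ and $1+\frac{17b}{12}$. Both are less than $\frac65$.
\item If $b>\frac1{10}$, then $\Phi(\frac45+b)$ equals $\frac{37}{30}-\frac b3$ and $\frac65$ at these two points, so $\Phi(\frac45+b)\le\frac65$. Averaging the two bounds on $u_1$ in \eqref{eq:u} with weights $\frac45$ and $\frac15$ gives $u_1\le\frac45+b$. If $b\le\frac15$, we also have $u_2\le5b\le\frac45+b$.
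\end{itemize}
Together with \eqref{eq:inside}, this shows $\rho_1,\rho_2\le\frac65$, unless $b>\frac15$ and $i^*\notin R_2$.

In that last situation we bound the average of $\rho_1$ and $\rho_2$. Since $c_1\ge-\frac15$, we also have $i^*\notin R_1$. For $\ell=1$, substitute $u_1\le1-\frac g4$ and $-c_1\le\frac15-\frac g4$ in \eqref{eq:outside}. For $\ell=2$, substitute $-c_2\le b$ and $u_2\le\frac35+2b+\frac g4$, which follows from \eqref{eq:u} with weights $\frac35$ and $\frac25$. Both positive parts vanish, because $g<\frac45$ and $b>\frac15$. Hence $\frac12(\rho_1+\rho_2)\le\Phi(\frac45+b)\le\frac65$.
\end{proof}

\subsection{The case where no candidate is large}\label{sec:nolarge}

We now allow arbitrary errors and assume $v^*\le2.26$.

\begin{lemma}\label{lem:nolarge}
If no candidate is large, then Algorithm~\ref{alg:pivots} is $0.31$-competitive.
\end{lemma}

\begin{proof}
We first collect some consequences of $g<\ln\frac54$. A bad pivot has value less than $0.69$. A pivot that is not bad has value more than $0.54\ge0.23v^*$, and so does every member of its reserve that is not bad. A trusted candidate $1$ is not bad and has value at least $\rme^{-g}>0.8\ge0.353v^*$. A challenger is not bad and has value at least $1\ge0.44v^*$. We write $t^*=t_{i^*}$.

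\medskip\noindent
(i) \emph{Neither pivot is bad.}

Suppose that $1$ is trusted. The algorithm hires $1$, $2$, or a challenger, and the last two outcomes are equally likely. Its expected value is therefore at least $\min\{0.8,\frac{0.54+1}2\}>0.34v^*$.

Suppose that $1$ is not trusted, so that $v(1)<1$. The algorithm always hires someone. It can hire a bad candidate only if all bad candidates arrive after $\tau$, so it does so with probability at most $\frac13$.
\begin{itemize}
\item If $v^*<1$, the ratio is at least $\frac23\cdot0.54=0.36$.
\item If $v^*\ge1$ and $i^*=2$, then $R_2=\emptyset$. The orders with $\ell=2$ alone contribute at least $\frac12(\frac12+\frac12\cdot0.44)=0.36$.
\item If $i^*$ is a challenger, line~\ref{ln:between} alone contributes at least $q+0.44(\frac23-2q)>0.313$.
\end{itemize}

\noindent
(ii) \emph{Both pivots are bad.}

The algorithm follows line~\ref{ln:bad} and never quits. Let $j$ be the best candidate before $t^*$. Let $G$ be the event that $t^*>\frac12$, that $\sigma\le t^*$, and that $j$, if it exists, arrives before time $\frac12$. Then
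\[
\Pr(G)\ge\int_{1/2}^1\frac{1-(1-t)^2}{2t}\rmd t=\frac5{16}>0.31.
\]
If $h=0$, the algorithm hires $i^*$ on $G$.

If $h\ge1$, then $i^*$ is a challenger. The algorithm hires some challenger on $G$, and also when $\sigma<t^*<\frac12$. These events have total probability at least $\frac5{16}+\frac5{24}=\frac{25}{48}$.

It hires $i^*$ itself if $\sigma<t^*$ and $t_j\le\min\{\sigma,\frac12\}$. Given $t^*$ and the set of earlier candidates, the last inequality is at least as likely as it would be for an independent uniform point of $[0,t^*]$ in place of $t_j$. Indeed, the two probabilities agree unless $j$ is a pivot, and in that case $j$ has one pivot fewer to precede. Thus $i^*$ is hired with probability at least
\[
\int_0^{1/2}2(1-s)s\ln\frac1s\rmd s=\frac{\ln2}6+\frac7{72}>0.21.
\]
The ratio is at least $0.44\cdot\frac{25}{48}+0.56\cdot0.21>0.34$.

\medskip\noindent
(iii) \emph{Exactly one pivot is bad.}

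Let $a$ be the other pivot. When the bad pivot comes first, the algorithm hires the first leading challenger in $(\sigma,\tau)$, or else $a$, with two exceptions. First, it may quit instead of hiring $a$. This has unconditional probability at most $\frac12\cdot\frac18=\frac1{16}$.

Second, it may hire a record that is neither $a$ nor a challenger. Let $T$ be the first arrival time among $a$ and the challengers. The second exception requires that the bad pivot precede $T$ and that the best candidate before $T$ arrive after time $\frac12$. Its unconditional probability is therefore at most
\begin{equation}\label{eq:exception}
\int_{1/2}^1(h+1)(1-t)^h\,t\Bigl(1-\frac1{2t}\Bigr)\rmd t=\frac{2^{-h-2}}{h+2}.
\end{equation}

Suppose that $h=0$. Then $a$ is hired with probability at least $\frac12-\frac1{16}-\frac18=\frac5{16}$, which suffices if $i^*=a$. Otherwise $v^*<1$. If $1$ is trusted, it is hired whenever $f=1$, and the ratio is at least $0.4$. If $1$ is not trusted, there are two possibilities.
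\begin{itemize}
\item If $i^*$ is the bad pivot, it is hired when $f=i^*$ and $\sigma>\frac12$. The ratio is at least $\frac18+\frac5{16}\cdot\frac{0.54}{0.69}>0.36$.
\item If $i^*\ge3$, fix $t^*=t>\frac12$. Then $i^*$ is hired if the bad pivot is the only pivot before $t$ and the best candidate before $t$ precedes time $\frac12$. It is also hired if $f=a$, $\tau<t$, and the best non-pivot before $t$, if any, precedes time $\frac12$. Its probability of being hired is thus at least
\[
\int_{1/2}^1\Bigl(t(1-t)+\frac{t^2}2\Bigr)\frac1{2t}\rmd t=\frac5{32}.
\]
The ratio is at least $\frac5{32}+\frac5{16}\cdot0.54=0.325$.
\end{itemize}

Suppose that $h\ge1$, so that $i^*$ is $a$ or a challenger. Since $h+1\le2^h$, the quantity \eqref{eq:exception} is at most $\frac14(q-\frac16)\le\frac1{24}$. We apply Lemma~\ref{lem:prob}(b), credit each hire with the lower bound on its value, and subtract the credit lost to the two exceptions.
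\begin{itemize}
\item If $i^*=a$, then given $f=a$, the algorithm hires $a$ or a challenger with probability at least $\frac13$. The ratio is at least
\[
\tfrac12\cdot\tfrac13\cdot0.44+\tfrac12\bigl(\tfrac12+\tfrac12\cdot0.44\bigr)-\tfrac1{24}-\tfrac1{16}>0.32.
\]
\item If $i^*$ is a challenger and $1$ is not trusted, the ratio is at least
\[
q+0.44\bigl(\tfrac23-2q\bigr)+\tfrac{0.23}2\bigl(q+\tfrac13\bigr)-\tfrac1{24}-\tfrac{0.23}{16}>0.314.
\]
\item If $i^*$ is a challenger and $1$ is trusted, then $a=1$ and the ratio is at least
\[
\tfrac q2+0.44\bigl(\tfrac13-q\bigr)+0.353\bigl(q+\tfrac13\bigr)-\tfrac14\bigl(q-\tfrac16\bigr)-\tfrac{0.353}{16}>0.311.
\]
\end{itemize}
The last two expressions increase with $q$ and were evaluated at $q=\frac16$.
\end{proof}

\subsection{The case where some candidate is large}\label{sec:large}

Here we show that the delays in line~\ref{ln:coin} pay for the early hires.

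\begin{lemma}\label{lem:large}
If some candidate is large, then Algorithm~\ref{alg:main} hires $i^*$ with probability at least $S^*$.
\end{lemma}

\begin{proof}
Run Algorithm~\ref{alg:pivots} as if the large candidates never arrived. Let $D$ be the time at which it hires, with $D=\infty$ if it does not hire. We claim that
\begin{equation}\label{eq:survival}
\Pr(D\le t)\le t\qquad(0\le t\le1).
\end{equation}
Nobody is hired before a pivot arrives, so the claim is clear if a pivot is large. Otherwise, condition on the set $Y$ of non-pivots that arrive by time $t$ in this run. Let $a_i$ be the probability of $D\le t$ given that $i$ is the only pivot to arrive by time $t$. Then
\[
\Pr(D\le t\mid Y)=t(1-t)(a_1+a_2)+\Pr(D\le t,\ \tau\le t\mid Y).
\]
The last term is at most $t^2$, so we are done whenever $a_1+a_2\le1$.

If $Y$ contains a challenger, then $a_1,a_2\le\frac12$ by Lemma~\ref{lem:prob}(a). This also covers line~\ref{ln:bad}: if the best member of $Y$ precedes a bad pivot, then neither that pivot nor a later member of $Y$ is a record.

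If $Y$ contains no challenger, then $a_i\le(1-\frac1{2t})_+\le\frac12$ for a bad pivot $i$, and $a_2=0$ if $2$ is not bad. The only case left is that $2$ is bad, $1$ is not bad, and $t>\frac12$. In this case,
\[
t(1-t)a_2\le(1-t)\bigl(t-\tfrac12\bigr)\le\tfrac1{16}.
\]
The algorithm quits when $t_2<t_1<8^{-1/2}$, so $\Pr(D\le t,\ \tau\le t\mid Y)\le t^2-\frac1{16}$. This proves \eqref{eq:survival}.

We finish with the argument of \citet{CT26}. The time $D$ is independent of the arrival times of the large candidates. Given those times, with the first of them equal to $t$, the algorithm reaches time $t$ with probability at least $1-t$. This is the probability that a sentinel arrives after $t$, so Fact~\ref{fact:ct}(a) applies.
\end{proof}

\subsection{The competitive ratio bound for Algorithm~\ref{alg:main}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\hat v(2)>\frac45\hat v(1)$. Lemmas~\ref{lem:nolarge} and~\ref{lem:large} give the ratio $S^*$, since $S^*<0.31$. If $\epsilon\le\theta$, Lemma~\ref{lem:small} gives the ratio $(1-\epsilon)^{6/5}\ge1-\frac65\epsilon$.

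Suppose that $\hat v(2)\le\frac45\hat v(1)$. By Fact~\ref{fact:ct}(b), the algorithm is $S^*$-competitive, and it hires candidate $1$ if $\epsilon\le\theta$. In the latter case, either $i^*=1$ or
\[
\frac{v(1)}{v^*}\ge\frac54\cdot\frac{1-\epsilon}{1+\epsilon}\ge1-\frac65\epsilon.
\]
The last inequality is equivalent to $24\epsilon^2-21\epsilon+5\ge0$, which holds for all $\epsilon$.
\end{proof}

\subsection{Comparison with \citet{CT26}}

We have $1-\frac65\epsilon>\frac{1-\epsilon}{1+\epsilon}$ for $0<\epsilon<\frac23$, so Theorem~\ref{thm:main} improves on \eqref{eq:known} throughout $(0,\theta]$. For $\epsilon=0.1$, $0.3$, and $0.5$, the guarantee rises from $0.818$, $0.538$, and $0.333$ to $0.88$, $0.64$, and $0.4$, respectively. The worst-case constant is the same, and it is optimal by Fact~\ref{fact:ct}(c).

Their algorithm needs less information than ours. It reads only two predictions, and its guarantee holds for an error measure that ignores overestimates of the other candidates. Theorem~\ref{thm:two} below shows that our bound cannot be obtained from two predictions.

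\section{Hardness results for the classical secretary problem}\label{sec:hardness}

In this section, we prove lower bounds on the slope of robust algorithms. Both proofs use a weighted converse of \eqref{eq:survival}: a robust algorithm cannot stop too early on \emph{any} instance.

Consider the rank problem with $m\sim\pi$. Let $w_\pi(t)$ be the density of the first arrival at $t$, multiplied by the optimal success probability given that the first arrival is at $t$. Put $W_\pi(t)=\int_0^{\min\{t,1\}}w_\pi(s)\rmd s\le1$. Then
\begin{equation}\label{eq:w}
B(\pi)=\int_0^1(1-t)w_\pi(t)\rmd t=\int_0^1W_\pi(t)\rmd t,\qquad w_\pi(t)\ge\sum_m\pi_m(1-t)^{m-1}.
\end{equation}
The inequality comes from selecting the first candidate.

We regard an algorithm as an algorithm in the random order model, and we use the arrival times only in the analysis. The next lemma extends the reduction behind Fact~\ref{fact:ct}(c) to arbitrary instances. Its use of Ramsey's theorem is standard; see \citet{MSM85}.

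\begin{lemma}\label{lem:converse}
Fix $\pi$. Run an $\alpha$-robust algorithm on any instance with $n$ candidates, and let $D\in[0,1]\cup\{\infty\}$ be its hiring time. Then $\E[W_\pi(D)]\ge\alpha-o(1)$ as $n\to\infty$, where the error term depends only on $\pi$ and $n$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. Consider the histories in which some values of the instance are replaced by distinct powers of $1/\delta$ exceeding $v^*/\delta$. Such a history is determined by the set of powers used and by one of finitely many patterns. A pattern lists the indices, the replaced positions, and the relative order of the replaced values.

On histories with a replaced value, round the conditional hiring probabilities down to multiples of $\delta/n$. By the infinite Ramsey theorem, there is an infinite set of powers on which the rounded probabilities depend only on the pattern. On an instance with at least one value replaced from this set, the original algorithm hires the best candidate with probability at least $\alpha-\delta$. The rounded algorithm does so with probability at least $\alpha-2\delta$.

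We use the rounded algorithm to play the rank problem. Draw an independent random order of $N$. When a candidate of the rank problem arrives at time $t$, advance the simulation to position $\lceil nt\rceil$, present that position as replaced with the observed relative rank, and copy the decision. With probability $1-o(1)$, these positions are distinct. Given this event, the replaced indices and their ranks are independent of the random order. So we succeed with probability at least $\alpha-2\delta-o(1)$.

Let $K$ be the position at which the simulation would hire if nothing were replaced, with $K=\infty$ if there is none. It is independent of the rank problem, and success requires the first arrival to occur by time $K/n$. Hence the success probability is at most $\E[W_\pi(K/n)]$. Finally, $D$ is the $K$th smallest arrival time. By the Glivenko--Cantelli theorem and the uniform continuity of $W_\pi$, we have $\E[W_\pi(K/n)]=\E[W_\pi(D)]+o(1)$. Letting $\delta\to0$ completes the proof.
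\end{proof}

\subsection{A hardness result for general algorithms}

\begin{theorem}\label{thm:one}
No $S^*$-robust algorithm has slope $C<1$.
\end{theorem}

\begin{proof}
Suppose that there is such an algorithm, with $0\le C<1$, and let $\epsilon>0$ be small. By Fact~\ref{fact:ct}(a), there is a distribution $\pi$ with $B(\pi)\le S^*+\epsilon\le0.31$. For $m\ge24$, selecting the first record after time $1/\rme$ succeeds in the sentinel problem with probability at least $\frac1\rme-\frac1{m+1}>0.327$. Hence $\pi$ puts mass at least $1-\frac{0.31}{0.327}>\frac1{20}$ on $m\le23$, and \eqref{eq:w} gives $w_\pi(t)\ge(1-t)^{22}/20$.

Consider the instance
\[
\hat v(1)=v(1)=1,\qquad\hat v(2)=1-\epsilon^2,\quad v(2)=1+\epsilon,\qquad\hat v(j)=v(j)=\tfrac12\quad(j\ge3),
\]
whose error is $\epsilon$. Let $H$ be the event that $2$ is hired, and let $G$ be the event that neither $1$ nor $2$ is hired. We have
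\[
(1-C\epsilon)(1+\epsilon)\le1+\epsilon\Pr(H)-\tfrac12\Pr(G).
\]
For small $\epsilon$, this implies $\Pr(H)\ge(1-C)/2$ and $\Pr(G)\le2\epsilon$.

Until $2$ arrives, the history is compatible with exact predictions, under which the algorithm must hire $1$. Hence $t_2<t_1$ almost surely on $H$. Put $Z=|(1-t_1)^{23}-(1-t_2)^{23}|/460$. On $H$ we have $W_\pi(D)\le W_\pi(t_1)-Z$. Since $\E[W_\pi(t_1)]=B(\pi)$, Lemma~\ref{lem:converse} gives
\[
S^*-o(1)\le\E[W_\pi(D)]\le S^*+3\epsilon-\E[Z\mathbf 1_H].
\]
The variable $Z$ is almost surely positive, and its distribution does not depend on $n$ or $\epsilon$. Thus $\E[Z\mathbf 1_H]$ is at least a positive constant that depends only on $C$. Taking $\epsilon$ small and then $n$ large gives a contradiction.
\end{proof}

\subsection{A hardness result for algorithms with two predictions}

\begin{theorem}\label{thm:two}
Suppose that a $0.306$-robust algorithm is given only the two largest predictions and the indices of their candidates. If it has slope $C$, then $C>1.21$.
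\end{theorem}

\begin{proof}
We use the geometric distribution $\pi_m=\frac15(\frac45)^{m-1}$, whose record process is well understood \citep{BR91}. Put $z=(1+4t)/5$. The first arrival has density $1/(5z^2)$. After $k\ge1$ arrivals, Bayes' rule shows that the next one comes at rate $(k+1)z'/z$, and it is a record with probability $\frac1{k+1}$. So the later records form a Poisson process of rate $z'/z$, independently of the past.

Selecting the first candidate therefore succeeds with probability $z$. Any rule that rejects it must stop at the last point of a Poisson process, which is possible with probability at most $1/\rme$ \citep{Bru00}. Hence
\[
w_\pi(t)\le w(t):=\max\left\{\frac1{1+4t},\frac5{\rme(1+4t)^2}\right\},
\]
and Lemma~\ref{lem:converse} also holds for $W(t)=\int_0^{\min\{t,1\}}w(s)\rmd s$. Direct integration and the bound $w(t)\le\frac1{1+4t}+4(0.21-t)_+$ give
\begin{equation}\label{eq:integrals}
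\begin{aligned}
\int_0^1(1-t)w(t)\rmd t&=\frac{5(7-\rme-\ln5)}{16\rme}<0.30722,\\
\int_0^1t^2(1-t)w(t)\rmd t&\le\frac{5\ln5}{256}-\frac1{192}+\frac{0.21^4}3<0.02688.
\end{aligned}
\end{equation}

Let $\epsilon>0$ be small. We consider four instances with $\hat v(1)=1$, $\hat v(2)=1-\epsilon^2$, and
\[
v(1)\in\bigl\{1,\tfrac1{1+\epsilon}\bigr\},\qquad v(2)=1-\epsilon,\qquad v(3)\in\bigl\{\tfrac12,1+\epsilon\bigr\},\qquad v(j)=\tfrac12\quad(j\ge4).
\]
The predictions that the algorithm does not see are $\hat v(j)=\min\{v(j),\hat v(2)\}$ for $j\ge3$. Each instance has error $\epsilon$, so the algorithm hires a value above $\frac12$ with probability $1-\mathrm O(\epsilon)$. It cannot distinguish the two choices of $v(3)$ until $3$ arrives. Hence, on each instance, it hires by time $\tau=\max\{t_1,t_2\}$ with probability $1-\mathrm O(\epsilon)$.

From now on, let $v(3)=1+\epsilon$. Let $H$ be the event that $3$ is hired before $1$ arrives. Its probability does not depend on $v(1)$.

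First, take $v(1)=\frac1{1+\epsilon}$. The order $t_1<t_3<t_2$ has probability $\frac16$, so $3$ is hired with probability at most $\Pr(H)+\frac16+\mathrm O(\epsilon)$. Every other outcome has value at most $v^*/(1+\epsilon)^2$. Therefore
\begin{equation}\label{eq:slope}
C\ge\tfrac53-2\Pr(H)-\mathrm O(\epsilon).
\end{equation}

Next, take $v(1)=1$. If $1$ precedes both $2$ and $3$, the history is compatible with exact predictions, and $1$ must be hired. Define $D_0=t_2$ if $t_3<t_1<t_2$, and $D_0=t_1$ otherwise. Then $D\le D_0$ with probability $1-\mathrm O(\epsilon)$. On $H$, we have $D=t_3$ and $D_0=\tau$. Since $\Pr(D_0>t)=(1-t)(1+t^2/2)$, Lemma~\ref{lem:converse} and \eqref{eq:integrals} give, for small $\epsilon$ and large $n$,
\begin{equation}\label{eq:budget}
\E\bigl[(W(\tau)-W(t_3))\mathbf 1_H\bigr]\le0.30722+0.01344-0.306+\mathrm O(\epsilon)+o(1)<0.0147.
\end{equation}

Condition on the history at time $t_3=1-r$, which determines whether $H$ occurs, and suppose that $1$ has not arrived. We use $w(1-s)\ge\frac1{5-4s}\ge\frac{1+4s}9$.
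\begin{itemize}
\item The histories in which $2$ has arrived have density $r(1-r)$. On them, the conditional expectation of $W(\tau)-W(t_3)$ is at least $\int_0^r\frac sr\cdot\frac{1+4s}9\rmd s=\frac{3r+8r^2}{54}$.
\item The histories in which $2$ has not arrived have density $r^2$. On them, it is at least $\int_0^r\frac{2rs-s^2}{r^2}\cdot\frac{1+4s}9\rmd s=\frac{2r+5r^2}{27}$.
\end{itemize}
Subtracting nine times the left-hand side of \eqref{eq:budget} from $\Pr(H)$, we obtain
\[
\Pr(H)\le9\cdot0.0147+\int_0^1r(1-r)\Bigl(1-\frac{3r+8r^2}6\Bigr)_+\rmd r+\int_0^1r^2\Bigl(1-\frac{2r+5r^2}3\Bigr)_+\rmd r.
\]
The integrands vanish beyond $(\sqrt{201}-3)/16$ and $\frac35$, and the integrals are less than $0.0684$ and $0.0245$, respectively. Thus $\Pr(H)\le0.2252$. By \eqref{eq:slope}, $C\ge1.216-\mathrm O(\epsilon)$, and letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Concluding remarks}

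We showed that the term $\frac{1-\epsilon}{1+\epsilon}$ in the secretary problem with predictions can be improved to $1-\frac65\epsilon$, wherever the former is relevant, at no cost in the optimal worst-case ratio. We also showed that this improvement needs more than two predictions.

The main question left open is the optimal slope of an $S^*$-robust algorithm, which lies between $1$ and $\frac65$. In particular, we do not know whether a $\max\{S^*,1-\epsilon\}$-competitive algorithm exists. By Fact~\ref{fact:ct}(c) and Theorem~\ref{thm:one}, neither constant in such a guarantee could be improved. Another direction is to determine how much the slope can be reduced by giving up some robustness.

\begin{thebibliography}{99}

\bibitem[Balkanski et~al.(2026)]{BCGY26}
E.~Balkanski, J.~Chatzitheodorou, V.~Gkatzelis, and D.~Yang.
A unifying LP framework for secretaries with predictions. arXiv:2612.13514, 2026.

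\bibitem[Balkanski et~al.(2024)]{BMM24}
E.~Balkanski, W.~Ma, and A.~Maggiori.
Fair secretaries with unfair predictions. In \emph{NeurIPS}, 2024.

\bibitem[Beyhaghi et~al.(2026)]{BHM26}
H.~Beyhaghi, T.~Z. He, and C.~Musco.
Constrained online selection with predictions: Matroid secretary, knapsack, and matching. arXiv:2611.29952, 2026.

\bibitem[Bruss(1984)]{Bru84}
F.~T. Bruss.
A unified approach to a class of best choice problems with an unknown number of options. \emph{Annals of Probability}, 12(3):882--889, 1984.

\bibitem[Bruss(2000)]{Bru00}
F.~T. Bruss.
Sum the odds to one and stop. \emph{Annals of Probability}, 28(3):1384--1391, 2000.

\bibitem[Bruss and Rogers(1991)]{BR91}
F.~T. Bruss and L.~C.~G. Rogers.
Pascal processes and their characterization. \emph{Stochastic Processes and their Applications}, 37(2):331--338, 1991.

\bibitem[Chen and Tang(2026)]{CT26}
Z.~Chen and Z.~G. Tang.
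Secretary with predictions: Optimal robustness under perfect consistency. arXiv:2612.14669, 2026.

\bibitem[Choo and Ling(2024)]{CL24}
D.~Choo and C.~K. Ling.
A short note about the learning-augmented secretary problem. arXiv:2410.06583, 2024.

\bibitem[Dynkin(1963)]{Dyn63}
E.~B. Dynkin.
The optimum choice of the instant for stopping a Markov process. \emph{Soviet Mathematics Doklady}, 4:627--629, 1963.

\bibitem[Fujii and Yoshida(2024)]{FY24}
K.~Fujii and Y.~Yoshida.
The secretary problem with predictions. \emph{Mathematics of Operations Research}, 49(2):1241--1262, 2024. arXiv:2306.08340.

\bibitem[Karisani et~al.(2026)]{KDBHM26}
H.~Karisani, M.~Daneshvaramoli, H.~Beyhaghi, M.~Hajiesmaili, and C.~Musco.
The secretary problem with predictions and a chosen order. In \emph{ITCS}, 2026. arXiv:2601.07482.

\bibitem[Moran et~al.(1985)]{MSM85}
S.~Moran, M.~Snir, and U.~Manber.
Applications of Ramsey's theorem to decision tree complexity. \emph{Journal of the ACM}, 32(4):938--949, 1985.

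\bibitem[Yuan et~al.(2026)]{YCGT26}
J.~Yuan, Q.~Cai, X.~Gao, and S.~Tang.
Multiple-choice secretary problem with predictions. arXiv:2611.14651, 2026.

\end{thebibliography}

\end{document}
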